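\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Generic specialization and the main conjecture]
{Generic specialization and the Iwasawa main conjecture over global function fields}
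\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ordinary elliptic curve over a global function field $K$ of
characteristic $p$, and let $L/K$ be a $\Z_p^d$-extension ramified at finitely many
places, all of good ordinary or multiplicative reduction. For $d>e\geq 2$, Tan proved
that the Iwasawa main conjecture for $A/L$ is equivalent to the conjecture for the
intermediate $\Z_p^e$-extensions in some non-empty Zariski open subset of the
Grassmannian. We give a short proof of this theorem in its full generality. For a
generic intermediate extension, both sides of the conjecture specialize with no
correction. A dimension count, showing that coprime elements can be kept coprime,
then carries the conjecture back to $L$. A $p$-adically open set of extensions is
enough for this last step.
\end{abstract}

\maketitle

\section{Introduction}\label{s:int}
Fix a global function field $K$ of characteristic $p$ and an ordinary elliptic curve
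$A/K$. Let $L/K$ be a $\Z_p^d$-extension whose ramification locus $S$ is finite and
consists of places of good ordinary or multiplicative reduction. Put
$\Gamma=\Gal(L/K)$ and $\Lambda=\Z_p[[\Gamma]]$. The Pontryagin dual $X_L$ of the
$p^\infty$-Selmer group of $A/L$ is a finitely generated $\Lambda$-module. (By
\cite[Proposition 1.1]{tan14} this is a local condition at $S$, and it is contained
in Lemma \ref{l:local} below.) In \cite{tan26}, Tan defines a $p$-adic $L$-function
$\sL_{A/L}$ and formulates the Iwasawa main conjecture for $A/L$ as
\begin{equation}\label{e:imc}
\sL_{A/L}\in\Lambda\quad\text{and}\quad \CH_\Lambda(X_L)=(\sL_{A/L}),
\end{equation}
where $\CH$ denotes the characteristic ideal. He then shows that, for $d>e\geq2$, the
conjecture can be tested on a Zariski open set of intermediate $\Z_p^e$-extensions
\cite[Proposition 1.5.1]{tan26}. In particular, the case $d\geq 3$ reduces to the case
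$d=2$.

The purpose of this note is to give a simpler proof of that theorem, stated below as
Theorem \ref{t:main}. From \cite{tan26} we take only the definition of $\sL_{A/L}$.
The arithmetic input is standard local and global duality, recalled in
\S\ref{su:local} and \S\ref{su:global}. The contents of \S\ref{s:alg}, \S\ref{s:sel}
and \S\ref{s:imc} are summarized in the next three subsections.

\subsection{Specialization in Iwasawa algebras}
Throughout, $d>e\geq 2$. The intermediate $\Z_p^e$-extensions $L'/K$ of $L/K$ form a
set $\mho(e,\Gamma)$, which $L'\mapsto\Q_p\otimes\Gal(L/L')$ identifies with the
Grassmannian $\mathrm{Gr}(d-e,d)(\Q_p)$. It thus carries a Zariski topology and a
$p$-adic topology. For such an $L'$, put $\Lambda'=\Z_p[[\Gal(L'/K)]]$ and let
$\pi=\pi_{L'}:\Lambda\to\Lambda'$ be the projection.

\begin{proposition}\label{p:alg}
Let $\xi,\eta\in\Lambda$. If $(\pi(\xi))=(\pi(\eta))$ for all $L'$ in a non-empty
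$p$-adically open subset $O$ of $\mho(e,\Gamma)$, then $(\xi)=(\eta)$.
\end{proposition}

For Zariski open $O$, this is \cite[Proposition 6.1.1]{tan26}. There it is obtained
from Monsky's theorems \cite{mon81}, a comparison of $\mu$-invariants, partial flag
varieties and Weierstrass preparation; a Weierstrass argument is also used in
\cite{ttt26}. We instead cancel the greatest common divisor of $\xi$ and $\eta$, and
find one $L'$ for which the two quotients stay coprime.

Choosing a specialization so as to avoid finitely many primes is a familiar idea, used
by Ochiai \cite{och05} and Ochiai--Shimomoto \cite{os15}. Related lemmas, on
pseudo-null modules that stay pseudo-null over suitable quotients of $\Gamma$, are
given by Fujii \cite{fuj24} and Lim \cite[Lemma 3.5]{lim26}.

\subsection{The generic specialization of $\CH_\Lambda(X_L)$}
We say that an assertion holds for \emph{generic} $L'$ if it holds on a non-empty
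Zariski open subset of $\mho(e,\Gamma)$.

\begin{proposition}\label{p:sel}
For generic $L'$, we have $\pi(\CH_\Lambda(X_L))=\CH_{\Lambda'}(X_{L'})$.
\end{proposition}

This is a special case of Tan's specialization formula, proved in
\cite[Theorem 1]{tan14} and extended to non-split multiplicative places in
\cite[\S 2]{tan26}. That formula covers every $L'$, and so requires the exact
computation of correcting factors for each type of reduction. We do not use it. For
generic $L'$ it is enough to know that the error terms are induced from cofinitely
generated $\Z_p$-modules, and one argument shows this at all places of $S$. We also
pass from $L$ to $L'$ in a single step.

The framework, a control diagram combined with global duality, goes back to Mazur
\cite{maz72} and is also that of \cite{tan14}. Our local argument is modelled on the
description of the Kummer image by Coates and Greenberg \cite{cg96}. Lemma
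\ref{l:global} follows an argument of Perrin-Riou \cite{pr87}.

\subsection{The reduction of the main conjecture}

\begin{theorem}\label{t:main}
Suppose $d>e\geq2$. The following are equivalent.
\begin{enumerate}
\item[(a)] The Iwasawa main conjecture holds for $A/L$.
\item[(b)] It holds for $A/L'$, for all $L'$ in some non-empty Zariski open subset
of $\mho(e,\Gamma)$.
\item[(c)] It holds for $A/L'$, for all $L'$ in some non-empty $p$-adically open
subset of $\mho(e,\Gamma)$.
\end{enumerate}
\end{theorem}

Tan's theorem is the equivalence of (a) and (b). As in his statement, $p=2$ is
allowed, $A$ may have any reduction outside $S$, and $X_L$ need not be torsion. We do
not reprove the other results of \cite{tan26}, such as the formulae at non-generic
$L'$.

\subsection{Notation}\label{su:notation}
For $L'\in\mho(e,\Gamma)$, write $\Psi=\Gal(L/L')$ and $\Gamma'=\Gamma/\Psi$. At a
place $v$ of $K$, let $L_v=LK_v$ and $L'_v=L'K_v$, formed in a separable closure of
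$K_v$. Let $\Gamma_v$ and $\Gamma'_v$ be their Galois groups over $K_v$, and put
$\Psi_v=\Psi\cap\Gamma_v$.

A non-empty Zariski open subset of $\mho(e,\Gamma)$ is $p$-adically open and dense,
since a non-zero polynomial does not vanish on a $p$-adic ball. In particular,
finitely many generic conditions can be imposed at once.

The rings $\Lambda$ and $\Lambda'$ are regular local, hence factorial, of dimensions
$d+1$ and $e+1$. The unit ideal has height $\infty$, and a non-torsion module has
characteristic ideal $0$. Call a $\Lambda'$-module \emph{negligible} if its annihilator
has height at least $2$. For finitely generated modules, this means pseudo-null. The
property is preserved by subquotients, extensions and Pontryagin duality
$N\mapsto N^\vee$.

``Cofinitely generated'' always means over $\Z_p$. The cohomology of $\Z_p^r$ with
coefficients in a discrete $p$-primary module is computed by a Koszul complex, so it
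preserves cofinite generation. We write $\mathrm T_pN=\varprojlim_n N[p^n]$.
Cohomology of group schemes is flat cohomology.

\section{Specialization in Iwasawa algebras}\label{s:alg}

\subsection{Preliminary results}

\begin{lemma}\label{l:nonzero}
If $f\in\Lambda$ is non-zero, then $\pi(f)\neq0$ for generic $L'$.
\end{lemma}

\begin{proof}
We use leading forms, as in \cite[\S 3.5.1]{tan26}. The graded ring of $\Lambda$ for
the augmentation ideal is $\mathrm{Sym}_{\Z_p}\Gamma$, functorially in $\Gamma$. So the
leading form of $f$ is a non-zero polynomial function $P$ on $\Hom(\Gamma,\Q_p)$. If
$\pi(f)=0$, then $P$ vanishes on the subspace $\Hom(\Gamma',\Q_p)$. This is a Zariski
closed condition, and it fails for any subspace containing a point where $P\neq 0$.
\end{proof}

\begin{lemma}\label{l:height}
Let $J\subset\Lambda$ be an ideal of height at least $2$. Every non-empty $p$-adically
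open $O\subset\mho(e,\Gamma)$ contains an $L'$ for which $\pi(J)$ has height at least
$2$.
\end{lemma}

\begin{proof}
Put $r=d-e$. Take a basis of $\Psi$ for one member of $O$, and let
$B_1,\dots,B_r\subset\Gamma$ be small open neighbourhoods of its elements. Then every
tuple in $B_1\times\dots\times B_r$ is a basis of $\Gal(L/L')$ for some $L'\in O$. We
choose $\gamma_i\in B_i$ successively so that
$$J_i:=J+(\gamma_1-1,\dots,\gamma_i-1)\quad\text{satisfies}\quad
\dim\Lambda/J_i\leq d-1-i.$$
For $i=0$, this is the hypothesis on $J$.

Suppose $J_{i-1}$ is given, with $1\leq i\leq r$. The primes
$\mathfrak p\supset J_{i-1}$ with $\dim\Lambda/\mathfrak p=d-i$ are minimal over
$J_{i-1}$, so they are finite in number. For each of them, the closed subgroup
$\Gamma\cap(1+\mathfrak p)$ is not open. Otherwise $\Lambda/\mathfrak p$ would be
finite over $\Z_p$, whereas its dimension is $d-i\geq e\geq2$. These subgroups are
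therefore nowhere dense, and we can take $\gamma_i\in B_i$ outside all of them. None
of the primes $\mathfrak p$ contains $J_i$, which gives the required bound.

For the resulting $L'$, the ring $\Lambda'/\pi(J)=\Lambda/J_r$ has dimension at most
$e-1=\dim\Lambda'-2$.
\end{proof}

\subsection{The proof of Proposition \ref{p:alg}}
We may assume that $\xi$ and $\eta$ are not both zero. Write $\xi=ca$ and $\eta=cb$,
where $c\neq0$ is a greatest common divisor, so that $(a,b)$ has height at least $2$.
By Lemma \ref{l:nonzero}, we can shrink $O$ so that $\pi(c)\neq0$ throughout. By Lemma
\ref{l:height}, there is an $L'\in O$ for which $(\pi(a),\pi(b))$ has height at least
$2$. Cancelling $\pi(c)$ in the hypothesis gives
$$(\pi(a))=(\pi(b))=(\pi(a),\pi(b)).$$
A principal ideal of height at least $2$ is the unit ideal. Hence $\pi(a)$ and
$\pi(b)$ are units. As $\pi$ is a local homomorphism, $a$ and $b$ are units too.
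\qed

\subsection{Two lemmas on modules}
The following will be used in \S\ref{s:sel}. Fix $L'\in\mho(e,\Gamma)$.

\begin{lemma}\label{l:neg}
Let $H\subset\Gamma'$ be a closed subgroup of rank at least $2$, and let $N$ be a
cofinitely generated discrete $H$-module. Then $\Ind_H^{\Gamma'}N$ is negligible. In
particular, so is every cofinitely generated discrete $\Gamma'$-module.
\end{lemma}

\begin{proof}
Choose a basis $\sigma_1,\dots,\sigma_e$ of $\Gamma'$ such that $\sigma_1^{p^n}$ and
$\sigma_2^{p^n}$ lie in $H$ for some $n$. By the Cayley--Hamilton theorem, $N$ is killed
by a monic polynomial over $\Z_p$ in $\sigma_1^{p^n}$, and by one in $\sigma_2^{p^n}$.
Since $\Gamma'$ is abelian, both kill the induced module. The quotient of $\Lambda'$ by
these two elements is finite over $\Z_p[[\sigma_3-1,\dots,\sigma_e-1]]$, so it has
dimension at most $e-1$.
\end{proof}

\begin{lemma}\label{l:tor}
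Let $X$ be a finitely generated $\Lambda$-module, and put
$X'=X\otimes_\Lambda\Lambda'$. If $X'$ is torsion over $\Lambda'$ and
$\Tor_1^\Lambda(X,\Lambda')$ is negligible, then
$\pi(\CH_\Lambda(X))=\CH_{\Lambda'}(X')$.
\end{lemma}

\begin{proof}
Both ideals are principal, so it suffices to compare them in $R'=\Lambda'_{\mathfrak q}$
for each height one prime $\mathfrak q$ of $\Lambda'$. Let $R$ be the localization of
$\Lambda$ at $\pi^{-1}(\mathfrak q)$, and choose an exact sequence
$$0\longrightarrow N\longrightarrow R^n\longrightarrow X\otimes_\Lambda R
\longrightarrow0.$$
By the hypothesis on $\Tor_1$, the module $N\otimes_RR'$ embeds in $(R')^n$. As $R'$ is
a discrete valuation ring, $N\otimes_RR'$ is generated by $n$ elements. By Nakayama's
lemma, so is $N$.

Thus $X\otimes_\Lambda R$ is the cokernel of a square matrix $P$, and
$X'_{\mathfrak q}$ is the cokernel of $\pi(P)$. Since $X'$ is torsion,
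$\det\pi(P)\neq0$. Over a Noetherian factorial domain, the characteristic ideal of the
cokernel of a non-singular square matrix is generated by the determinant, by the theory
of elementary divisors at each height one prime. Hence both ideals become
$(\pi(\det P))$ in $R'$.
\end{proof}

\section{The generic specialization of $\CH_\Lambda(X_L)$}\label{s:sel}

\subsection{General position}
Let $\Sigma$ be the union of $S$ and the set of places of bad reduction. Say that $L'$
is \emph{in general position} if, whenever $H\subset\Gamma$ is the inertia or
decomposition subgroup at some $v\in\Sigma$, the image of $H$ in $\Gamma'$ has rank
$\min(e,\rank H)$. This asks $\Q_p\otimes\Psi$ to meet finitely many given subspaces in
the least possible dimension, so it holds for generic $L'$.

\begin{lemma}\label{l:gp}
If $L'$ is in general position, then its ramification locus is $S$, and each
$v\in\Sigma$ satisfies at least one of the following:
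\begin{enumerate}
\item[(i)] $L_v=L'_v$;
\item[(ii)] $v\in S$ and $\rank\Gamma'_v\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial inertia subgroup has non-trivial image in $\Gamma'$. If
$\rank\Gamma_v\leq e$, then $\Psi_v$ is torsion free of rank $0$, and (i) holds.
Otherwise $\rank\Gamma'_v=e$, and $v\in S$ because $\Gamma_v$ is not procyclic.
\end{proof}

\subsection{Local cohomology}\label{su:local}
We use local flat duality in the following form \cite[III.6.10, III.7.2]{mil06}. Let
$k$ be a local field of characteristic $p$, and let $N$ be a finite flat commutative
group scheme over $\cO_k$, with Cartier dual $N^D$. Then $\coh^i(k,N)$ and
$\coh^{2-i}(k,N^D)$ are Pontryagin dual, and the subgroups $\coh^1(\cO_k,N)$ and
$\coh^1(\cO_k,N^D)$ are exact annihilators of each other.

\begin{lemma}\label{l:local}
Let $v\in S$, let $K_v\subset k'\subset L_v$, and put $G=\Gal(L_v/k')$. The restriction
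$$\coh^1(k',A)[p^\infty]\longrightarrow\coh^1(L_v,A)[p^\infty]^G$$
has cofinitely generated kernel and cokernel.
\end{lemma}

\begin{proof}
Let $\cG$ be the identity component of the N\'eron model of $A$ at $v$. The reduction
is good ordinary or multiplicative, so the formal group $\hat\cG$ has height one. Hence
$M_n:=\hat\cG[p^n]$ is finite flat, and $M_n^D$ is an \'etale twist of $\Z/p^n\Z$. Put
$M=\varinjlim M_n$. Over $K_v$, the quotient $E:=A[p^\infty]/M$ is \'etale. It is a
Galois module with underlying group $\Q_p/\Z_p$.

Let $k/K_v$ be finite and separable, with maximal ideal $\mathfrak m_k$. We claim that
the image of $\coh^1(\cO_k,M)$ in $\coh^1(k,A[p^\infty])$ is the Kummer image of
$A(k)\otimes\Q_p/\Z_p$. It lies in the Kummer image, because its map to $\coh^1(k,A)$
factors through $\coh^1(\cO_k,\cG)$, which vanishes by Lang's theorem and Hensel's
lemma. Conversely, $\hat\cG(\mathfrak m_k)$ has finite index in $A(k)$, so the Kummer
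image consists of the classes of $x\otimes p^{-n}$ with $x\in\hat\cG(\mathfrak m_k)$.
Such a class comes from the $M_n$-torsor $[p^n]^{-1}(x)\subset\hat\cG$ over $\cO_k$.
This proves the claim.

By the claim, the cohomology sequence of $0\to M\to A[p^\infty]\to E\to0$ yields an
exact sequence, functorial in $k$,
$$\frac{\coh^1(k,M)}{\coh^1(\cO_k,M)}\longrightarrow\coh^1(k,A)[p^\infty]
\xrightarrow{\ \rho_k\ }\coh^1(k,E)\longrightarrow\coh^2(k,M).$$
With $M_n$ in place of $M$, the outer terms are dual to $\coh^1(\cO_k,M_n^D)$ and
$\coh^0(k,M_n^D)$. These are the coinvariants and invariants of Frobenius on a cyclic
group, so they are cyclic. A direct limit of cyclic $p$-groups embeds in $\Q_p/\Z_p$.
Passing to the limit over $n$ and $k$, we obtain a map $\rho_k$ with cofinitely
generated kernel and cokernel for every separable algebraic extension $k/K_v$.

Now consider the commutative square
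$$\xymatrix{
\coh^1(k',A)[p^\infty]\ar[r]\ar[d]_{\rho_{k'}}&
\coh^1(L_v,A)[p^\infty]^G\ar[d]^{\rho_{L_v}}\\
\coh^1(k',E)\ar[r]&\coh^1(L_v,E)^G.}$$
The functors $\coh^i(G,-)$ preserve cofinite generation, so both vertical maps have
cofinitely generated kernel and cokernel. So does the bottom map, whose kernel and
cokernel embed in $\coh^1(G,E(L_v))$ and $\coh^2(G,E(L_v))$. The same follows for the
top map.
\end{proof}

For a finite intermediate extension $F$ of $L/K$, put
$$\cJ(F)=\bigoplus_{v\in\Sigma}\bigoplus_{w\mid v}\coh^1(F_w,A)[p^\infty].$$
For infinite $F$, define $\cJ(F)$ as the direct limit under restriction.

\begin{corollary}\label{c:local}
If $L'$ is in general position, then $\cJ(L')\to\cJ(L)^\Psi$ has negligible kernel and
cokernel.
\end{corollary}

\begin{proof}
The component at $v$ is obtained by applying the exact functor
$\Ind_{\Gamma'_v}^{\Gamma'}$ to
$$\coh^1(L'_v,A)[p^\infty]\longrightarrow\coh^1(L_v,A)[p^\infty]^{\Psi_v}.$$
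In case (i) of Lemma \ref{l:gp}, this map is the identity. In case (ii), apply Lemma
\ref{l:local} and Lemma \ref{l:neg}.
\end{proof}

\subsection{Global cohomology}\label{su:global}
For a finite intermediate extension $F$ of $L/K$, let $U_F$ be the complete smooth
curve of $F$ with the places over $\Sigma$ removed. Then $A$ extends to an abelian
scheme over $U_F$, again denoted $A$. Put
$$\cH^i(F)=\coh^i(U_F,A[p^\infty]),\qquad \Sel(F)=\Sel_{p^\infty}(A/F),$$
and extend this notation to infinite $F$ by direct limits.

For finite $F$, global duality gives the Cassels--Poitou--Tate exact sequence
\begin{multline*}
0\to\Sel_{p^n}(A/F)\to\coh^1(U_F,A[p^n])\to\bigoplus_{w}\coh^1(F_w,A)[p^n]\\
\to\Sel_{p^n}(A/F)^\vee\to\coh^2(U_F,A[p^n])\to\bigoplus_{w}\coh^2(F_w,A[p^n]),
\end{multline*}
where $w$ runs through the places over $\Sigma$. See
\cite[Theorem 4.2, Example 4.5]{ces17}, and also \cite{gt07}. The duality maps come
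from cup products, so these sequences form a direct system in $n$ and $F$. On the term
$\Sel_{p^n}(A/F)^\vee$, the transition maps are dual to multiplication by $p$ and to
corestriction.

By local duality, $\varinjlim_n\coh^2(F_w,A[p^n])$ is dual to $\mathrm T_pA(F_w)$, which
vanishes because $A(F_w)$ is profinite. The limit over $n$ and over finite
$F\subset L'$ is therefore an exact sequence
\begin{equation}\label{e:cpt}
0\to\Sel(L')\to\cH^1(L')\to\cJ(L')\to Y^\vee\to\cH^2(L')\to0,
\end{equation}
where $Y=\varprojlim_{F}\varprojlim_n\Sel_{p^n}(A/F)$. Likewise, $\Sel(L)$ is the kernel
of $\cH^1(L)\to\cJ(L)$.

\begin{lemma}\label{l:global}
If $X_{L'}$ is torsion over $\Lambda'$, then $\cH^2(L')$ and the cokernel of
$\cH^1(L')\to\cJ(L')$ are negligible.
\end{lemma}

\begin{proof}
By \eqref{e:cpt} and Lemma \ref{l:neg}, it is enough to show that $Y$ is procyclic. For
finite $F$, the kernel of $\Sel_{p^n}(A/F)\to\Sel(F)[p^n]$ is the finite cyclic group
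$A(F)[p^\infty]/p^n$. So the kernel of $Y\to\varprojlim_F\mathrm T_p\Sel(F)$ is
procyclic. We show that the target is zero.

The kernel of $\Sel(F)\to\Sel(L')$ lies in $\coh^1(\Gal(L'/F),B)$, where
$B=A(L')[p^\infty]$. This group has finite exponent. That is clear if $B$ is finite.
Otherwise $B\simeq\Q_p/\Z_p$. As $A(F)[p^\infty]$ is finite, some element of the abelian
group $\Gal(L'/F)$ then acts on $B$ by a scalar $u\neq1$, and $u-1$ kills the
cohomology. Consequently, restriction embeds $\mathrm T_p\Sel(F)$ in
$$\mathrm T_p\Sel(L')=\Hom_{\mathrm{cont}}(X_{L'},\Z_p).$$

An element of $\varprojlim_F\mathrm T_p\Sel(F)$ is thus determined by a family of
$\Gal(L'/F)$-invariant homomorphisms $\phi_F:X_{L'}\to\Z_p$. Compatibility with
corestriction gives
$$\phi_F(x)=\sum_{g\in\Gal(F_1/F)}\phi_{F_1}(gx),\qquad F\subset F_1.$$
Hence the formula
$$x\longmapsto\Big(\sum_{g\in\Gal(F/K)}\phi_F(g^{-1}x)\,g\Big)_F$$
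defines a $\Lambda'$-linear map $X_{L'}\to\varprojlim_F\Z_p[\Gal(F/K)]=\Lambda'$. Since
$X_{L'}$ is torsion, this map is zero, and so is every $\phi_F$.
\end{proof}

\subsection{The proof of Proposition \ref{p:sel}}
Take $L'$ in general position. If $X_L$ is torsion, fix a non-zero $f\in\Lambda$ that
kills it, and require also that $\pi(f)\neq0$. By Lemma \ref{l:nonzero}, these
conditions hold for generic $L'$.

Since $L/K$ is unramified outside $\Sigma$, there is a Hochschild--Serre spectral
sequence
$$E_2^{i,j}=\coh^i(\Psi,\cH^j(L))\Longrightarrow\cH^{i+j}(L').$$
The group $\cH^0(L)=A(L)[p^\infty]$ is cofinitely generated, so every $E_2^{i,0}$ is
negligible by Lemma \ref{l:neg}. Consider the commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&\Sel(L')\ar[r]\ar[d]&\cH^1(L')\ar[r]^-{\ell'}\ar[d]&\cJ(L')\ar[d]\\
0\ar[r]&\Sel(L)^\Psi\ar[r]&\cH^1(L)^\Psi\ar[r]^-{\ell}&\cJ(L)^\Psi.}$$
The middle vertical map has negligible kernel and cokernel, as these embed in
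$E_2^{1,0}$ and $E_2^{2,0}$. The same holds for the right one by Corollary
\ref{c:local}, and hence for the left one. Dually,
$$X':=X_L\otimes_\Lambda\Lambda'\longrightarrow X_{L'}$$
is a pseudo-isomorphism, so $\CH_{\Lambda'}(X')=\CH_{\Lambda'}(X_{L'})$.

If $X_L$ is not torsion, its support is all of $\operatorname{Spec}\Lambda$. Then the
support of $X'$ is all of $\operatorname{Spec}\Lambda'$, and both sides of the asserted
equality are zero.

Suppose $X_L$ is torsion. Then $\pi(f)$ kills $X'$, so $X'$ and $X_{L'}$ are torsion,
and Lemma \ref{l:global} applies. It has two consequences. First, the cokernel of
$\ell'$ is negligible, and by the diagram so is that of $\ell$. Second, $E_2^{1,1}$ is
negligible, since the kernel of $E_2^{1,1}\to E_2^{3,0}$ is a subquotient of
$\cH^2(L')$. Let $I\subset\cJ(L)$ be the image of $\cH^1(L)$. In the exact sequence
$$\cH^1(L)^\Psi\longrightarrow I^\Psi\longrightarrow\coh^1(\Psi,\Sel(L))
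\longrightarrow E_2^{1,1},$$
the cokernel of the first map embeds in that of $\ell$. Hence $\coh^1(\Psi,\Sel(L))$ is
negligible. Its Pontryagin dual is $\Tor_1^\Lambda(X_L,\Lambda')$, as one sees from the
Koszul complex for a basis of $\Psi$. Lemma \ref{l:tor} completes the proof.
\qed

\section{The reduction of the main conjecture}\label{s:imc}

\subsection{The $p$-adic $L$-function}
We recall the definition of $\sL_{A/L}$ from
\cite[\S 3.3, Definitions 3.3.1 and 3.4.1]{tan26}. The further factors
$\mathrm t_{A/L}$ and $\nabla_{A/L}$ appearing there equal $1$ for extensions of rank
at least $2$, so what follows applies to both $L$ and $L'$.

Let $\tilde W_S$ be the Galois group of the maximal abelian extension of $K$
unramified outside $S$. The starting point is an element
$\tilde\sL_{A,S}\in\Q_p\otimes\Z_p[[\tilde W_S]]$, built from Mazur's theta elements,
which depends only on $A$ and $S$. We need no other property of it. Let
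$\hat\sL_{A/L}$ be its image in $\Q_p\otimes\Lambda$. Then
$$\sL_{A/L}=\dag_{A/L}^{-1}\cdot\hat\sL_{A/L},\qquad
\dag_{A/L}=\prod_v\dag_{A/L,v},$$
where the local factors are as follows.
\begin{enumerate}
\item If $\Gamma_v$ is trivial, $\dag_{A/L,v}$ is the order of the component group of
$A/K_v$.
\item If $v\in S$ is split multiplicative and $\Gamma_v\simeq\Z_p$, with topological
generator $\sigma_v$, then $\dag_{A/L,v}=1-\sigma_v$.
\item If $v\in S$ is non-split multiplicative, $\Gamma_v\simeq\Z_p$ has topological
generator $\sigma_v$, and $L_v$ contains the unramified quadratic extension of $K_v$,
then $\dag_{A/L,v}=-1-\sigma_v$.
\item In all other cases, $\dag_{A/L,v}=1$.
\end{enumerate}
The ideal $(\dag_{A/L})$ is non-zero and does not depend on the generators chosen. Thus
\eqref{e:imc} is equivalent to the equality of fractional ideals
\begin{equation}\label{e:imc2}
\hat\sL_{A/L}\cdot\Lambda=\dag_{A/L}\cdot\CH_\Lambda(X_L).
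\end{equation}

\begin{lemma}\label{l:an}
If $L'$ is in general position, then $\pi(\hat\sL_{A/L})=\hat\sL_{A/L'}$ and
$(\pi(\dag_{A/L}))=(\dag_{A/L'})$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:gp}, $L'$ has ramification locus $S$. So both sides of the first
equality are the image of $\tilde\sL_{A,S}$. For the second, compare local factors. If
$v\notin\Sigma$, or if $v$ is in case (ii) of Lemma \ref{l:gp}, both are $1$. In case
(i) we have $L_v=L'_v$, so they are given by the same formula under
$\Gamma_v\simeq\Gamma'_v$.
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}
Choose a generator $\theta$ of $\CH_\Lambda(X_L)$ and an $n\geq0$ such that
$p^n\hat\sL_{A/L}\in\Lambda$. Put
$$\xi=p^n\cdot\hat\sL_{A/L},\qquad\eta=p^n\cdot\dag_{A/L}\cdot\theta.$$
By \eqref{e:imc2}, the conjecture for $A/L$ says that $(\xi)=(\eta)$. By Proposition
\ref{p:sel} and Lemma \ref{l:an}, there is a non-empty Zariski open subset
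$O_0\subset\mho(e,\Gamma)$ such that, for $L'\in O_0$, the conjecture for $A/L'$ says
that $(\pi(\xi))=(\pi(\eta))$.

Hence (a) implies (b), with the open set $O_0$. Clearly (b) implies (c). Finally,
suppose the conjecture holds on a non-empty $p$-adically open set $O$. Then $O\cap O_0$
is non-empty and $p$-adically open, and $(\pi(\xi))=(\pi(\eta))$ on it. Proposition
\ref{p:alg} gives $(\xi)=(\eta)$, which is (a).
\qed

\end{document}
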